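# Exact moment and upper-tail asymptotics for the stochastic heat equation with general initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosal and Lin computed the exponential growth rates of the moments of the stochastic heat equation, and the upper-tail rate function of the KPZ equation, for a class of regular initial functions. We determine the moments and the upper-tail probabilities up to a factor $1+o(1)$. The result holds for every real $p>0$ and for measure-valued, random, time-dependent initial data, under a single growth condition. The data enter through an explicit Brownian functional, which extends the ground state of the attractive Bose gas to a non-integer number of particles. For flat data, for example, $\mathbb E Z(t,0)^p\sim 2^{p-1}e^{(p^3-p)t/24}$.

## 1. Introduction

Let $Z^\mu$ solve $\partial_tZ=\frac12\partial_x^2Z+Z\xi$ on $\mathbb R$, where $\xi$ is space-time white noise and the initial condition $\mu$ is a nonnegative measure. Then $\log Z^\mu$ is the Cole–Hopf solution of the KPZ equation.

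### Previous results

Chen [Ch] found the integer Lyapunov exponents for bounded positive data. For $\mu=\delta_0$, Das and Tsai [DT] estimated all positive moments up to constant factors and deduced the upper-tail large deviation principle. Subleading corrections in that case were predicted in [LMS].

For general data, Ghosal and Lin [GL] proved that
$$\lim_{t\to\infty}t^{-1}\log\mathbb E Z(t,0)^p=\frac{p^3-p}{24}+g(p),$$
with $g$ given by a variational formula, and obtained the corresponding rate function. Their class **Hyp** consists of positive functions satisfying growth, local oscillation and coherence conditions. Their results determine moments and probabilities up to factors $e^{o(t)}$.

Ganguly and Hegde [GH] later proved narrow-wedge tail bounds whose error in this regime is a factor $e^{O(\sqrt t)}$. They also gave bounds with the sharp exponent for a class of general data. Ratios of narrow-wedge tails are estimated in [GHZ]. The multipoint and process-level results of [LT] and, for the directed landscape, [DDV] are on the logarithmic scale. To my knowledge, no earlier result gives either the real moments or the tails for general data even up to constant factors.

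### Results

Let $B$ be a standard two-sided Brownian motion and put $W(x)=B(x)-p|x|/2$. For a nonnegative measure $\nu$, with total mass $|\nu|$, define
$$\Phi_p(\nu)=\mathbb E\Big[\Big(\int e^{W(x)}\,\nu(dx)\Big)^p\Big].$$
The expectation here is over $W$ only.

Let $\mu_t$ be a nonnegative measure that may depend on $t$ and may be random, independent of $\xi$. Put
$$Z_t=Z^{\mu_t}(t,0),\qquad \nu_t(dy)=e^{-y^2/2t}\mu_t(dy),\qquad w_k=\nu_t([k,k+1)).$$
Assume $0<\sum_k\mathbb Ew_k^p<\infty$, and measure the spread of the data by
$$R_p(t)=\frac{\sum_{k\in\mathbb Z}(1+|k|)^{2p+1}\,\mathbb Ew_k^p}{\sum_{k\in\mathbb Z}\mathbb Ew_k^p}.$$

**Theorem 1.** *Let $t\to\infty$. The exponent $p$ may vary with $t$ in a compact subset of $(0,\infty)$.*

**(a)** *If $\log R_p(t)=o(t)$, then*
$$\mathbb EZ_t^p\sim\frac{\Gamma(p)}{\sqrt{2\pi pt}}\;e^{(p^3-p)t/24}\;\mathbb E\Phi_p(\nu_t).$$

**(b)** *If $\log R_p(t)=o(\sqrt t)$, then uniformly in $r\in\mathbb R$,*
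$$\mathbb P\Big(\log Z_t+\frac t{24}>r\Big)=\frac{\Gamma(p)}{\pi p^2t}\,e^{p^3t/24-pr}\Big\{\mathbb E\Big[\Phi_p(\nu_t)\,e^{-\frac2{pt}(r-\log|\nu_t|-p^2t/8)^2}\Big]+o\big(\mathbb E\Phi_p(\nu_t)\big)\Big\}.$$

**(c)** *There are $c,C>0$ such that, for every nonnegative measure $\nu$,*
$$c\sum_k\nu([k,k+1))^p\le\Phi_p(\nu)\le C\sum_k\nu([k,k+1))^p.$$

For deterministic data, (b) gives
$$\mathbb P\Big(\log Z_t+\frac t{24}>\log|\nu_t|+\frac{p^2t}8\Big)\sim\frac{\Gamma(p)}{\pi p^2t}\,e^{-p^3t/12}\,\Phi_p\Big(\frac{\nu_t}{|\nu_t|}\Big).$$
By (a) and (c), the Lyapunov exponent exists exactly when $t^{-1}\log\sum_k\mathbb Ew_k^p$ converges. It then equals $(p^3-p)/24$ plus that limit.

We check in Section 7 that $R_p(t)$ grows at most polynomially for the whole class **Hyp**. The same holds for every time-independent $\mu$, not almost surely zero, with $\mathbb E\mu([k,k+1))^p\le Ce^{C|k|^{2-\delta}}$ for some $\delta>0$. No regularity is needed. For every $p\neq1$, part (a) becomes false if $o(t)$ is replaced by $O(t)$.

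For random data, (b) yields an asymptotic formula of Bahadur–Rao type.

**Corollary 2.** *Fix $p>0$. Suppose that $\log R_q(t)=o(\sqrt t)$ uniformly for $q$ near $p$. Suppose also that, for some $\alpha_t\in\mathbb R$ and $v\ge0$,*
$$\frac{\mathbb E\Phi_{p+\theta/\sqrt t}(\nu_t)}{\mathbb E\Phi_p(\nu_t)}=e^{\theta\sqrt t\,\alpha_t+v\theta^2/2+o(1)}\quad\text{for each }\theta\in\mathbb R.$$
*Then, with $s_t=p^2/8+\alpha_t$,*
$$\mathbb P\Big(\log Z_t+\frac t{24}>s_tt\Big)\sim\frac{e^{pt/24-ps_tt}\;\mathbb EZ_t^p}{p\sqrt{2\pi t(p/4+v)}}.$$

**Corollary 3 (flat and Brownian data).** *Let $\mu=e^{f(x)}dx$, where $f(x)=\sigma_\pm B(x)+a_\pm|x|$ for $\pm x>0$ and $\sigma_\pm\ge0$. Put $u_\pm=a_\pm+p\sigma_\pm^2/2$, and let $\mathcal N$ be the standard normal distribution function. If $\max u_\pm\ge0$, then*
$$\mathbb EZ_t^p\sim e^{(p^3-p)t/24}\sum_\pm\Big(\frac2{1+\sigma_\pm^2}\Big)^{p-1}e^{pu_\pm^2t/2}\,\mathcal N(u_\pm\sqrt{pt}).$$
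*If $\max u_\pm<0$, Theorem 1(a) holds with the finite constant $\mathbb E\Phi_p(\mu)$ in place of $\mathbb E\Phi_p(\nu_t)$.*

*If $a_\pm=0$ and $\sigma_\pm=\sigma$, then, with $\lambda=1+3\sigma^4$,*
$$\mathbb P\Big(\log Z_t+\frac t{24}>\frac{\lambda p^2t}8\Big)\sim(1+\mathbf 1_{\sigma>0})\Big(\frac2{1+\sigma^2}\Big)^{p-1}\sqrt{\frac2{\pi\lambda p^3t}}\;e^{-\lambda p^3t/12}.$$

**Corollary 4 (an exact eigenfunction).** *For all $p,s>0$ and every deterministic locally finite $\mu$,*
$$\mathbb E\,\Phi_p\big(Z^\mu(s,x)\,dx\big)=e^{(p^3-p)s/24}\,\Phi_p(\mu).$$

For integer $n$, a Gaussian computation gives $\Phi_n(\nu)=\int e^{-\frac12\sum_{i<j}|x_i-x_j|}\,d\nu^{\otimes n}$. This is the pairing with the Bose gas ground state used by Kardar [K]. For $\mu=\delta_0$, Corollary 4 is a continuum analogue of the identity of Rains and of Emrah, Janjigian and Seppäläinen [EJS].

### Method

We show that near a high point the narrow-wedge profile looks like $W$. A one-sided comparison comes from the Brownian Gibbs property, applied up to the tangent point as in [GH]. Stationarity then forces this comparison to be an asymptotic equality, so no estimate on the second curve of the line ensemble is needed. A related profile appears at zero temperature in [LZ]. We next show that distant high points rarely coexist, and add up the local contributions by a version of Pickands' double-sum method [P].

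## 2. Notation and quoted results

Throughout, $p$ lies in a fixed compact subset of $(0,\infty)$ and $t$ is large. Constants $c,C>0$ and error terms are uniform in $p$.

Let $G(s,x;s',x')$ be the Green's function of the equation, so that $Z^\mu(t,x)=\int G(0,y;t,x)\mu(dy)$. Let $\mathsf k_t$ be the heat kernel. We use the following standard properties of $G$ [AKQ, AJRS]:

- continuity, positivity and finiteness of moments;
- the chaos expansion and the bound $\mathbb EG(0,0;s,x)^2\le Ce^{s}\mathsf k_s(x)^2$;
- the Chapman–Kolmogorov identity and independence over disjoint time intervals;
- invariance in law under translation and time reversal.

Put
$$h(y)=\log G(0,0;t,y)+\frac{y^2}{2t}+\frac t{24},\qquad S(\nu)=\int e^{h}\,d\nu,\qquad M_k=\max_{[k,k+1]}h.$$
By time reversal, $e^{t/24}Z_t$ has the law of $S(\nu_t)$, with $h$ independent of $\nu_t$. The process $h$ is stationary [ACQ, Prop. 1.4]. We use four further results.

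**(D) Bridge domination** [CH, Theorem 2.15 and the monotonicity lemmas of Section 2]. Conditionally on $h$ outside $(x_1,x_2)$, its restriction to $[x_1,x_2]$ stochastically dominates
$$x\mapsto\frac{x_2-x}{x_2-x_1}h(x_1)+\frac{x-x_1}{x_2-x_1}h(x_2)-\frac{(x-x_1)(x_2-x)}{2t}+\beta(x).$$
Here $\beta$ is an independent standard Brownian bridge vanishing at $x_1$ and $x_2$. This is the Gibbs property of the top curve of the KPZ line ensemble, with the second curve lowered to $-\infty$.

**(L) Lower tail** [CG, Theorem 1.1]. For $u\ge0$, $\mathbb P(h(0)<-u)\le C\exp(-c(ut^{-1/3})^{5/2})$.

**(M) Moments** [DT, Theorem 1.1(a)\*]. $\mathbb Ee^{ph(0)}\le Ct^{-1/2}e^{p^3t/24}$.

**(A) Laplace transform** [ACQ, BG]. Let $(\mathsf a_k)$ be the Airy point process and $T=(t/2)^{1/3}$. For $u>0$,
$$\mathbb E\exp(-ue^{h(0)})=\mathbb E\prod_k(1+ue^{T\mathsf a_k})^{-1}.$$
The intensity $\rho$ of this determinantal process satisfies the classical formulas
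$$n(x):=\int_x^\infty\rho\sim\frac{e^{-\frac43x^{3/2}}}{16\pi x^{3/2}}\quad(x\to\infty),\qquad\int e^{sx}\rho(x)\,dx=\frac{e^{s^3/12}}{2\sqrt\pi\,s^{3/2}}\quad(s>0).$$

We abbreviate
$$r_0=\frac{p^2t}8,\qquad\chi(r)=e^{-2(r-r_0)^2/(pt)},\qquad\kappa=\frac{\Gamma(p)e^{p^3t/24}}{\pi p^2t},\qquad m=\frac{\Gamma(p)e^{p^3t/24}}{\sqrt{2\pi pt}}.$$
Then $m=p\kappa\int\chi$, and $\chi$ has Lipschitz constant at most $Ct^{-1/2}$.

Finally, if $F\ge0$ is homogeneous of degree $p$, then
$$\mathbb EF(e^{W})=\mathbb EF(e^{W(\cdot-y)})\qquad(y\in\mathbb R).\tag{1}$$
Indeed, $F(e^W)=e^{pW(y)}F(e^{W-W(y)})$, and under the Cameron–Martin density $e^{pW(y)}$ the process $W-W(y)$ has the law of $W(\cdot-y)$. This is the shift property behind the Brown–Resnick process [BR]. In particular, $\Phi_p$ is translation invariant.

## 3. One point and one cell

The first lemma is a version of the "no big maximum" argument of Corwin and Hammond.

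**Lemma 5.** *For $r\ge0$,*
$$\mathbb P(M_0>r)\le2\,\mathbb P\big(h(0)>(1-3/t)r-3\big)+Ce^{-c(r\vee t)^{5/3}}.\tag{2}$$
*For $0\le r\le2r_0$,*
$$\mathbb P\big(M_0>r,\ h(1)\le r-t^{2/3}\big)\le Ce^{-ct^{4/3}}.\tag{3}$$
*Moreover $\mathbb Ee^{pM_0}\le Cm$, and for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that*
$$\mathbb P(M_0>r)\le m\,e^{-pr-c_\varepsilon|r-r_0|}\quad\text{when }|r-r_0|\ge\varepsilon t.\tag{4}$$

*Proof.* Put $\bar r=r\vee t$ and take a finite grid in $[0,1]$. Consider the event that $x$ is the first grid point with $h(x)>r$ and that $h(t)\ge-\bar r$. It is determined by $h$ outside $(x,t)$. On this event, (D) shows that $h(1)$ conditionally dominates a Gaussian variable with variance at most $1$ and mean at least
$$r-\frac{r+\bar r}t-\frac12>r-\frac{3\bar r}t.$$
By (L), $\mathbb P(h(t)<-\bar r)\le Ce^{-c\bar r^{5/3}}$. Summing over $x$ and refining the grid gives (2) and (3).

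Integrate (2) against $pe^{pr}dr$ and apply (M) with exponent $p/(1-3/t)$. This gives $\mathbb Ee^{pM_0}\le Cm$. Markov's inequality with exponent $p\pm\delta$, using the sign of $r-r_0$, then gives
$$\mathbb P(M_0>r)\le Cm\,e^{-pr-\delta|r-r_0|+C\delta^2t}.$$
Taking $\delta$ small relative to $\varepsilon$ proves (4). ∎

**Lemma 6.** *We have $\mathbb Ee^{ph(0)}\sim m$ and, uniformly in $r\in\mathbb R$,*
$$\mathbb P(h(0)>r)=\kappa e^{-pr}(\chi(r)+o(1)),\qquad\mathbb P(M_0>r)\le C\kappa e^{-pr}.\tag{5}$$

*Proof.* We first show that
$$\mathbb P(h(0)>r_0)\sim\frac{\Gamma(p)}{\pi p^2t}e^{-p^3t/12}.\tag{6}$$
By (A), $e^{h(0)}$ has the law of $\sum_k\zeta_k$, where $\zeta_k=\mathsf e_ke^{T\mathsf a_k}$ and the $\mathsf e_k$ are independent standard exponentials. This representation was observed in [GS]. By Hadamard's inequality, the factorial moment measures of $(\zeta_k)$ are bounded by products of its intensity measure. Put
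$$\Lambda(r)=\mathbb E\,\#\{k:\zeta_k>e^r\}=\mathbb E\,n\big((r-\log\mathsf e_1)/T\big).$$

We have $n(r_0/T)\sim e^{-p^3t/12}/(\pi p^3t)$. Fix $u\in\mathbb R$. For fixed $\gamma$, the ratio $n((r_0+u-\gamma)/T)/n(r_0/T)$ is asymptotic to $e^{p(\gamma-u)}$. By convexity of $x^{3/2}$, it is at most $C_ue^{p\gamma}$ for all $\gamma\le r_0/2$. The event $\log\mathsf e_1>r_0/2$ contributes a doubly exponentially small amount, because $n(x)\le e^{-Tx+t/24}$. Dominated convergence gives
$$\Lambda(r_0+u)\sim\Gamma(p+1)\,e^{-pu}\,\frac{e^{-p^3t/12}}{\pi p^3t}.$$

Bonferroni's inequality gives $\mathbb P(h(0)>r_0)\ge\Lambda(r_0)-\Lambda(r_0)^2$. For the upper bound, put $y=e^{3r_0/4}$ and fix $\varepsilon\in(0,1)$. Then
$$\mathbb P(h(0)>r_0)\le\Lambda\big(r_0+\log(1-\varepsilon)\big)+\Lambda(3r_0/4)^2+\mathbb P\Big(\sum_k\zeta_k\mathbf 1_{\zeta_k\le y}>\varepsilon e^{r_0}\Big).$$
The second term is negligible because $2(3/4)^{3/2}>1$. For the third, take $q=p\wedge1$ and use $e^x-1\le2x^q$ on $[0,1]$. Expanding in factorial moments,
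$$\mathbb E\exp\Big(y^{-1}\sum_k\zeta_k\mathbf 1_{\zeta_k\le y}\Big)\le\exp\Big(2y^{-q}\,\mathbb E\sum_k\zeta_k^q\Big)\le\exp\big(Ce^{q^3t/24-3qp^2t/32}\big)\le C.$$
So the third term is at most $C\exp(-\varepsilon e^{r_0/4})$. Letting $\varepsilon\downarrow0$ proves (6).

For $|r-r_0|\le r_0/2$, write $r=q^2t/8$. Then (6), with $q$ in place of $p$, gives
$$\frac{e^{pr}\,\mathbb P(h(0)>r)}{\kappa}\sim\frac{\Gamma(q)p^2}{\Gamma(p)q^2}\exp\Big(-\frac{t(q-p)^2(2q+p)}{24}\Big).$$
This equals $\chi(r)+o(1)$ and is at most $Ce^{-c(r-r_0)^2/t}$. The other values of $r$ are covered by (4). This proves the first part of (5) and, after integration, $\mathbb Ee^{ph(0)}\sim m$.

For $r\ge0$, the bound on $M_0$ follows from (2) and the first part of (5) with exponent $p/(1-3/t)$. For $r<0$ it is trivial. ∎

## 4. Two cells

**Lemma 7.** $\displaystyle\sup_{y\ge pt/4}\mathbb Ee^{p(h(0)+h(y))/2}\le e^{p^3t/24-ct}$.

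*Proof.* We split off a final time interval, during which the two polymers see almost independent noise. Put $a=p/2$ and $\delta=p/4$. Let $\tau=\varepsilon t$ and $s=t-\tau$, where $\varepsilon\in(0,1/10)$ is fixed below. Define
$$Y(u,x;u',x')=e^{(u'-u)/24}\,\frac{G(u,x;u',x')}{\mathsf k_{u'-u}(x'-x)},$$
$$A_j(y)=\max_{z\in[j,j+1]}Y(0,0;s,z+ys/t),\qquad U_j(y)=\int_j^{j+1}Y(s,z+ys/t;t,y)\,dz.$$
With $\pi_j=\max_{[j,j+1]}\mathsf k_{s\tau/t}$, the Chapman–Kolmogorov identity gives
$$\sqrt{2\pi t}\,e^{h(y)}\le\sum_j\pi_jA_j(y)U_j(y).$$
The $A$'s are independent of the $U$'s. By stationarity, time reversal and Lemma 5, for $q>0$,
$$\mathbb EA_j(y)^q\le e^{q^3s/24+o(t)},\qquad\mathbb EU_j(y)^q\le e^{q^3\tau/24+o(t)}.$$
Use subadditivity if $a\le1$ and Jensen's inequality if $a>1$. Then apply Cauchy–Schwarz to the $A$'s. This yields
$$\mathbb Ee^{a(h(0)+h(y))}\le e^{p^3s/24+o(t)}\sum_{j,k}(\pi_j\pi_k)^{a\wedge1}\,\mathbb E\big[U_j(0)^aU_k(y)^a\big].$$
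Each expectation on the right is at most $e^{p^3\tau/24+o(t)}$. The weights have sum $e^{o(t)}$, and those with $|j|\vee|k|\ge\delta t/10$ have sum at most $e^{-ct}$. It therefore suffices to prove
$$\mathbb E\big[U_j(0)^aU_k(y)^a\big]\le e^{p^3\tau/96+o(t)}\quad\text{for }|j|,|k|<\delta t/10.\tag{7}$$

Let $U'$ be the conditional expectation of $U_j(0)$ given the noise in $\{x<y/2\}$. Let $U''$ be that of $U_k(y)$ given the noise in $\{x>y/2\}$. These two variables are independent. All endpoints involved lie in the respective half-lines, at distance at least $D=\delta t/4$ from $y/2$.

Conditioning removes the part of the chaos expansion in which some integration point lies on the wrong side. A union bound over the index of that point shows that the mean square error for $G(s,z;t,z')$ is at most
$$\int_s^t\int_{\text{wrong side}}\mathbb EG(s,z;u,x)^2\;\mathbb EG(u,x;t,z')^2\,dx\,du.$$
The mean square error for $Y$ is therefore at most $Ce^{2\tau}\int_s^t\int_{\text{wrong side}}\mathsf b_u(x)^2\,dx\,du$. Here $\mathsf b_u$ is the time-$u$ density of the Brownian bridge from $(s,z)$ to $(t,z')$. Its variance is $v_u=(u-s)(t-u)/\tau\le\tau/4$, so the inner integral is at most $v_u^{-1/2}e^{-2D^2/\tau}$. Hence
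$$\mathbb E(U_j(0)-U')^2+\mathbb E(U_k(y)-U'')^2\le C\sqrt\tau\,e^{2\varepsilon t-\delta^2t/(8\varepsilon)}\le e^{-2p^3t},$$
once $\varepsilon$ is fixed small enough.

By Cauchy–Schwarz and the bound on the $2p$-th moments of the $U$'s, the event that either difference exceeds $1$ contributes at most $1$ to (7). Its complement contributes at most $\mathbb E(U'+1)^a\,\mathbb E(U''+1)^a$. Each of these factors is at most $e^{a^3\tau/24+o(t)}$. For $a\ge1$ this follows from conditional Jensen, and for $a<1$ from $(U'+1)^a\le U_j(0)^a+|U_j(0)-U'|^a+1$. Since $2a^3/24=p^3/96$, (7) follows. ∎

**Lemma 8.** *Put $\epsilon_d=Ce^{-c(d\wedge t)}$. For all integers $d\ge1$ and all $r\in\mathbb R$,*
$$\mathbb P(M_0\wedge M_d>r)\le\epsilon_d\,\kappa e^{-pr},\qquad\mathbb Ee^{p(M_0\wedge M_d)}\le\epsilon_d\,m.$$

*Proof.* The case $d=1$ follows from Lemmas 5 and 6.

Let $2\le d\le pt/2-1$. Take finite grids in $[0,1]$ and $[d,d+1]$. Consider the event that $x$ is the first point of the first grid with $h>r$, and $x'$ is the last such point of the second. It is determined by $h$ outside $(x,x')$. On this event, (D) shows that $h((d+1)/2)$ conditionally dominates a Gaussian variable with variance at least $v=(d-1)/4$ and mean at least
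$$r-\frac{(d+1)^2}{8t}\ge r-\frac{p(d+1)}{16}.$$
Such a variable exceeds its mean by $pv$ with probability at least $cd^{-1/2}e^{-p^2v/2}$. Summing over $x,x'$ and refining the grids gives
$$\mathbb P(M_0\wedge M_d>r)\le C\sqrt d\,e^{p^2v/2}\;\mathbb P\Big(h(0)>r+pv-\frac{p(d+1)}{16}\Big).$$
Lemma 6 now gives both claims, with factor $C\sqrt d\,e^{-p^2d/16}$.

Let $d>pt/2-1$. For $0\le r\le2r_0$, (3), Markov's inequality and Lemma 7 give
$$\mathbb P(M_0\wedge M_d>r)\le\mathbb P\big(h(1)\wedge h(d+1)>r-t^{2/3}\big)+Ce^{-ct^{4/3}}\le\kappa e^{-pr-c't}.$$
For the other values of $r$, use (4). Integrating these bounds against $pe^{pr}dr$ gives the moment estimate. ∎

## 5. Measures on a bounded interval

**Proposition 9.** *Fix $b\in\mathbb N$. Uniformly over $r\in\mathbb R$ and over nonzero finite measures $\nu$ supported in an interval of length $b$,*
$$\mathbb P(S(\nu)>e^r)=\kappa e^{-pr}\,\Phi_p(\nu)\big(\chi(r-\log|\nu|)+o(1)\big),\qquad\mathbb ES(\nu)^p\sim m\,\Phi_p(\nu).$$

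*Proof.* By stationarity, (1) and homogeneity, we may take $\nu$ to be a probability measure on $[0,b]$. Such measures form a weakly compact set, on which $\Phi_p(\nu)$ is positive and jointly continuous in $(p,\nu)$. The main step is the uniform estimate
$$\mathbb P(S(\nu)>e^{r_0})=(\Phi_p(\nu)+o(1))\,\mathbb P(h(0)>r_0).\tag{8}$$
It suffices to prove this along sequences with $t\to\infty$, $p\to p_*$ and $\nu\to\nu_*$. Put $X=h-r_0$ and define the finite measure $Q=\mathbb P/\mathbb P(h(0)>r_0)$. By (5) and stationarity,
$$Q(X(x)>u)=Q(X(0)>u)\to e^{-p_*u}\qquad(x,u\in\mathbb R).\tag{9}$$

*Step 1: a comparison process.* Apply (D) on $[0,\ell]$ with $\ell=pt/2$, and realize the domination by a coupling, using Strassen's theorem. In the dominated process, replace the value at $\ell$ by $-t^{4/5}$ and subtract $r_0$. Call the result $\tilde X$. By (L), $X\ge\tilde X$ outside an event of probability at most $Ce^{-ct^{7/6}}$, which has $Q$-measure $o(1)$.

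Since $r_0/\ell+\ell/2t=p/2$, we have uniformly on $[0,b]$
$$\tilde X(x)=(1-x/\ell)\tilde X(0)-\frac{px}2+\beta(x)+o(1).$$
Here $\tilde X(0)$ has the law of $X(0)$, and $\beta$ is an independent bridge on $[0,\ell]$.

Let $\Pi_u$ be the measure on $C[0,b]$ obtained as the image of $p_*e^{-p_*v}\mathbf 1_{v>u}\,dv\otimes\mathbb P(dW)$ under $(v,W)\mapsto\omega=v+W$, where $W$ has parameter $p_*$. Put $\Pi=\Pi_{-\infty}$. For each finite $u$, the $Q$-law of $\tilde X$ restricted to $\{\tilde X(0)>u\}$ converges weakly to $\Pi_u$. Integrating over $v$, and using $\mathbb Ee^{p_*W(x)}=1$, gives
$$\Pi\Big(\int e^\omega d\nu_*>z\Big)=z^{-p_*}\Phi_{p_*}(\nu_*),\qquad\Pi(\omega(x)>u)=e^{-p_*u}.\tag{10}$$
The portmanteau theorem, followed by $u\to-\infty$, yields
$$\liminf Q\Big(\int e^Xd\nu>1\Big)\ge\Phi_{p_*}(\nu_*).$$

*Step 2: the comparison is sharp.* The reason is that the one-point marginals in (9) and (10) coincide. Fix $\delta\in(0,1/2)$ and $K>1$, and put
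$$f(v)=(e^v\wedge K-\delta)_+,\qquad F=\int f(X)\,d\nu,\qquad\tilde F=\mathbf 1_{\tilde X(0)>u}\int f(\tilde X)\,d\nu.$$
By (9) and (10), $Q[F]\to\Pi[\int f(\omega)\,d\nu_*]<\infty$. By Step 1, $Q[\tilde F]\to\Pi_u[\int f(\omega)\,d\nu_*]$. Both variables are bounded by $K$, and $F\ge\tilde F$ outside a set of $Q$-measure $o(1)$. Therefore
$$Q\big[|F-\tilde F|\big]\to\Delta(u):=(\Pi-\Pi_u)\Big[\int f(\omega)\,d\nu_*\Big],$$
and $\Delta(u)\to0$ as $u\to-\infty$.

If $\int e^Xd\nu>1$, then at least one of the following holds: $\max_{[0,b]}e^X>K$, or $|F-\tilde F|>\delta$, or $\tilde F\ge1-2\delta$. By (5), Markov's inequality and (10),
$$\limsup Q\Big(\int e^Xd\nu>1\Big)\le CbK^{-p_*}+\frac{\Delta(u)}\delta+(1-2\delta)^{-p_*}\Phi_{p_*}(\nu_*).$$
Let $u\to-\infty$, and then $\delta\to0$ and $K\to\infty$. This proves (8).

*Step 3: other levels and moments.* For $r=q^2t/8$ with $|r-r_0|\le r_0/2$, (8) gives
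$$\mathbb P(S(\nu)>e^r)=(\Phi_q(\nu)+o(1))\,\mathbb P(h(0)>r).$$
By uniform continuity, $(\Phi_q(\nu)-\Phi_p(\nu))\chi(r)=o(1)$. So (5) gives the tail claim in this range. Outside it, use $S(\nu)\le\max_{0\le k<b}e^{M_k}$ and (4).

For the moment, integrate the last display against $pe^{pr}dr$ over $|r-r_0|\le\varepsilon t$. The remaining range contributes $o(m)$ by (4). Now use $\mathbb Ee^{ph(0)}\sim m$ and let $\varepsilon\downarrow0$. ∎

## 6. Proof of Theorem 1

### A deterministic inequality

Fix $b\in\mathbb N$ and put $\eta=b^{-1/(2p)}/8$. Partition $\mathbb Z$ into blocks $I$ of $b$ consecutive integers. Write $j\not\sim k$ if $j$ and $k$ lie in different blocks. For a finitely supported nonnegative sequence $(x_k)$, put $x=\sum_kx_k$ and $x_I=\sum_{k\in I}x_k$. For $z>0$, let
$$D(z)=\#\big\{(j,k):j\not\sim k,\ x_j\wedge x_k>\eta z/(j-k)^2\big\}.$$
Then
$$\sum_I\mathbf 1_{x_I>z}-D(z)\le\mathbf 1_{x>z}\le\sum_I\mathbf 1_{x_I>(1-4\eta)z}+D(z).\tag{11}$$

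To see this, let $k_*$ maximize $x_k$, and let $I_*$ be its block. Consider the indices $j\notin I_*$ for which $(j,k_*)$ is not counted by $D(z)$. Their total mass is at most $2\eta z\sum_{d\ge1}d^{-2}<4\eta z$. Hence $D(z)=0$ implies $x\le x_{I_*}+4\eta z$, which gives the upper bound. Every block $I\ne I_*$ with $x_I>z$ contains an index $j$ for which $(j,k_*)$ is counted, which gives the lower bound.

Integrating (11) against $pz^{p-1}dz$ gives
$$\sum_Ix_I^p-\bar D\le x^p\le(1-4\eta)^{-p}\sum_Ix_I^p+\bar D,\qquad\bar D=\eta^{-p}\sum_{j\not\sim k}|j-k|^{2p}(x_j\wedge x_k)^p.\tag{12}$$

There are $b$ such partitions. We write $\sum_I^*$ for the sum over blocks, averaged over the partitions. A given pair $j,k$ is separated by a fraction at most $|j-k|/b$ of them. For a measure $\nu$, we write $w_k=\nu([k,k+1))$ and let $\nu_I$ be its restriction to $\bigcup_{k\in I}[k,k+1)$.

### Proof of (c)

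By monotone convergence we may assume that $\nu$ is finite with compact support. Take $x_k=\int_{[k,k+1)}e^Wd\nu$. For $d=|j-k|\ge1$, (1) and independence of increments give
$$\mathbb E(x_j\wedge x_k)^p\le(w_j\vee w_k)^p\,\mathbb E\exp\Big(\frac p2\max_{[0,1]}W+\frac p2\max_{[d,d+1]}W\Big)\le C(w_j^p+w_k^p)e^{-p^2d/8}.\tag{13}$$
Also $cw_k^p\le\mathbb Ex_k^p\le Cw_k^p$, again by (1). The upper bound in (c) follows from (12) with $b=1$.

For the lower bound, restrict $\nu$ to the cells in a residue class modulo $n$ that carries at least $1/n$ of $\sum_kw_k^p$. Apply (12) with $b=1$ to this restriction. For a large fixed $n$, (13) gives $\mathbb E\bar D\le\frac12\sum_k\mathbb Ex_k^p$. This proves (c).

For general $b$, (13) bounds the average of $\mathbb E\bar D$ by $C\eta^{-p}b^{-1}\sum_kw_k^p\le Cb^{-1/2}\Phi_p(\nu)$. Hence there are $\delta_b\to0$ such that, whenever $\Phi_p(\nu)<\infty$,
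$$\Big|\sum\nolimits_I^*\Phi_p(\nu_I)-\Phi_p(\nu)\Big|\le\delta_b\,\Phi_p(\nu).\tag{14}$$

### Deterministic measures on $[-N,N)$

Let $N=N(t)$ be an integer with $\log N=o(t)$. All estimates in this step are uniform over finite measures $\nu\ne0$ on $[-N,N)$. By homogeneity, assume $|\nu|=1$.

Take $x_k=\int_{[k,k+1)}e^hd\nu$, so that $x_j\wedge x_k\le(w_j\vee w_k)e^{M_j\wedge M_k}$. Since $\log N=o(t)$, we have $\sum_{d\le2N}d^{2p+1}\epsilon_d\le C$. After averaging over partitions, Lemma 8 and (c) give
$$\mathbb E\bar D\le Cb^{-1/2}\,m\,\Phi_p(\nu),\qquad\mathbb ED(e^r)\le Cb^{-1/2}\,\kappa e^{-pr}\,\Phi_p(\nu).\tag{15}$$
Insert Proposition 9, (14) and (15) into (12). Letting $t\to\infty$ and then $b\to\infty$ gives
$$\mathbb ES(\nu)^p\sim m\,\Phi_p(\nu).\tag{16}$$

Now suppose $\log N=o(\sqrt t)$, and put $\vartheta=(tN)^{-1-1/p}$. For blocks with $|\nu_I|\ge\vartheta$, we have $\log|\nu_I|=o(\sqrt t)$. Hence $\chi(r-\log|\nu_I|+O(1))=\chi(r)+o(1)$ for these blocks.

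The other blocks contribute at most $C_bN\vartheta^p$ to $\sum_I\Phi_p(\nu_I)$. This is $o(\Phi_p(\nu))$, because (c) gives $\Phi_p(\nu)\ge cN^{-p}$. Using (11) in place of (12), and undoing the normalization, we obtain
$$\mathbb P(S(\nu)>e^r)=\kappa e^{-pr}\,\Phi_p(\nu)\big(\chi(r-\log|\nu|)+o(1)\big).\tag{17}$$

### Proof of (a) and (b)

Write $R=R_p(t)\ge1$ and take $N=\lceil(tR)^{1+1/p}\rceil$. Then both $R/N$ and $R/N^p$ are at most $1/t$. Split $\nu_t=\nu'+\nu''$, where $\nu'$ is the restriction to $[-N,N)$. Put
$$V=\sum_{k\notin[-N,N)}(1+|k|)^{2p}w_k^p.$$
By (c) and the definition of $R$,
$$\mathbb EV\le C(R/N)\,\mathbb E\Phi_p(\nu_t)=o\big(\mathbb E\Phi_p(\nu_t)\big).$$
Every nonnegative sequence satisfies $\sum_kx_k\le3\sup_k(1+|k|)^2x_k$. So Lemmas 5 and 6 and part (c) give, conditionally on $\mu_t$,
$$\mathbb ES(\nu'')^p\le CmV,\qquad\mathbb P(S(\nu'')>z)\le C\kappa z^{-p}V,\qquad\Phi_p(\nu'')\le CV.\tag{18}$$

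We use the inequality $(x+y)^p\le(1+\varepsilon)x^p+C_\varepsilon y^p$. Together with (18), it shows that $\mathbb E\Phi_p(\nu')\sim\mathbb E\Phi_p(\nu_t)$. Since (16) is uniform, it applies to $\nu'$ conditionally on $\mu_t$. The same inequality then proves (a).

For (b), use
$$\mathbb P(S(\nu')>z)\le\mathbb P(S(\nu_t)>z)\le\mathbb P(S(\nu')>(1-\varepsilon)z)+\mathbb P(S(\nu'')>\varepsilon z).$$
Apply (17) and (18), and let $\varepsilon\downarrow0$ after $t\to\infty$. This gives (b) with main term $\mathbb E[\Phi_p(\nu')\chi(r-\log|\nu'|)]$.

It remains to replace $\nu'$ by $\nu_t$ in that term. On the event $\{|\nu''|\le|\nu'|\}$, the logarithms of the two masses differ by at most $\log2$, so $\chi$ changes by $o(1)$. On the complementary event, (c) and the bound $|\nu''|\le2V^{1/p}/N$ give
$$\Phi_p(\nu')\le CN|\nu''|^p\le CN^{1-p}V.$$
The expectation of the right side is at most $CRN^{-p}\,\mathbb E\Phi_p(\nu_t)$, which is negligible. Finally, $\Phi_p(\nu_t)-\Phi_p(\nu')$ is nonnegative and has negligible mean. This completes the proof of Theorem 1. ∎

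## 7. Scope of the hypothesis and proofs of the corollaries

### Data covered by the theorem

Suppose that for some $A$ and all large $t$,
$$\sum_k\mathbb Ew_k^p\ge e^{-t^A},\qquad\mathbb Ew_k^p\le\exp\big(t^A-|k|t^{-A}\big).\tag{19}$$
Splitting the numerator of $R_p(t)$ at $|k|=4t^{2A}$ shows that $R_p(t)$ grows at most polynomially. For the time-independent data described after Theorem 1, (19) follows directly from the Gaussian factor in $\nu_t$.

Now let $\mu_t=e^{f_t}dx$ belong to **Hyp**. The growth condition of [GL] states that, for each $q>0$,
$$\mathbb Ee^{qf_t(x)}\le C\big(e^{C|x|}+e^{\alpha qx^2/2t}\big)\quad\text{with }\alpha<1.$$
Taking $q=p\vee1$ and using Jensen's inequality gives $\mathbb Ew_k^p\le Ce^{C|k|-ck^2/t}$.

The lower bound condition of [GL] gives a point $x_t$, in a fixed bounded set, with $\mathbb Ee^{pf_t(x_t)/2}\ge c$. Their oscillation condition gives an interval $J\ni x_t$, with length in $[c,1]$, on which the oscillation $O$ of $f_t$ has uniformly bounded exponential moments of every order. By Cauchy–Schwarz,
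$$c^2\le\mathbb Ee^{p(f_t(x_t)-O)}\,\mathbb Ee^{pO}\le C\,\mathbb E\mu_t(J)^p.$$
Thus (19) holds.

### The condition $o(t)$ cannot be weakened to $O(t)$

Let $\nu_t$ be Lebesgue measure on $[0,N)$, with $N=\lceil e^{Kt}\rceil$. Then $\log R_p(t)=O(t)$. The formula in (a), together with (c), would give $\mathbb ES(\nu_t)^p=Ne^{p^3t/24+o(t)}$.

However, $(\mathbb ES(\nu_t))^p=N^pe^{pt/24+o(t)}$. By Jensen's inequality, this is a lower bound for $\mathbb ES(\nu_t)^p$ when $p>1$ and an upper bound when $p<1$. In both cases we reach a contradiction if $K>p(p+1)/24$.

### Proof of Corollary 2

Put $S=e^{t/24}Z_t$ and $r=s_tt+u\sqrt t$. Then
$$\psi_t(u)=\frac{p\sqrt t\,e^{pr}\,\mathbb P(S>e^r)}{\mathbb ES^p}$$
is a probability density in $u$. By Theorem 1(a) and the hypothesis,
$$\int e^{\theta u}\psi_t(u)\,du=\frac{p\,e^{-\theta\sqrt t\,s_t}}{p+\theta/\sqrt t}\cdot\frac{\mathbb ES^{p+\theta/\sqrt t}}{\mathbb ES^p}\longrightarrow e^{(p/4+v)\theta^2/2}.$$
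So $\psi_t(u)\,du$ converges weakly to the centered Gaussian law of variance $p/4+v$. By (a) and (b), $\psi_t$ is uniformly within $o(1)$ of a function whose Lipschitz constant is bounded in $t$. Hence the densities converge pointwise. Evaluating at $u=0$ proves the claim. ∎

### Proof of Corollary 3

We first show that if $\varphi_t\ge0$ and the total variation of $\varphi_t^p$ is $o(\int\varphi_t^p)$, then
$$\Phi_p(\varphi_t\,dx)\sim\frac{2^{p-1}p}{\Gamma(p)}\int\varphi_t^p.\tag{20}$$

Put $L_b=\Phi_p(\mathbf 1_{[0,b)}dx)$. Bound $\varphi_t$ on each block by its infimum and supremum. For fixed $b$ and $\nu=\varphi_t\,dx$, this gives $\sum_I^*\Phi_p(\nu_I)\sim b^{-1}L_b\int\varphi_t^p$. By (14), it remains to identify $\lim_{b\to\infty}L_b/b$. By (1),
$$\frac{L_b}b=\frac1b\int_0^b\mathbb E\Big(\int_{-y}^{b-y}e^W\Big)^{p-1}dy\longrightarrow\mathbb E\Big(\int_{\mathbb R}e^W\Big)^{p-1}.$$
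For $p\ge1$ the integrand is bounded by the limit. For $p<1$ and $b\ge2$ it is bounded by $\mathbb E(\int_0^1e^W)^{p-1}<\infty$.

By Dufresne's identity [Du], $\int_{\mathbb R}e^W$ has the law of $2/\gamma+2/\gamma'$, with $\gamma,\gamma'$ independent Gamma$(p)$ variables. The limit therefore equals
$$\frac{2^{p-1}}{\Gamma(p)^2}\iint_{(0,\infty)^2}(x+y)^{p-1}e^{-x-y}\,dx\,dy=\frac{2^{p-1}p}{\Gamma(p)}.$$
This proves (20). Since $L_b$ is continuous in $p$, the argument also applies when $p=p_t$ converges.

Now put $k_\pm=1+\sigma_\pm^2$. With $W$ independent of $f$, the process $W+f$ has the law of $x\mapsto W(k_\pm x)+u_\pm|x|$, where the sign is that of $x$. A change of variables gives $\mathbb E\Phi_p(\nu_t)=\Phi_p(\varphi_t\,dx)$, where
$$\varphi_t(x)=k_\pm^{-1}\exp\Big(\frac{u_\pm|x|}{k_\pm}-\frac{x^2}{2k_\pm^2t}\Big)\qquad(\pm x>0).$$
Direct integration gives
$$\int\varphi_t^p=\sqrt{\frac{2\pi t}p}\,\sum_\pm k_\pm^{1-p}\,e^{pu_\pm^2t/2}\,\mathcal N(u_\pm\sqrt{pt}).$$

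If $\max u_\pm\ge0$, the total variation of $\varphi_t^p$ is at most $4\sup\varphi_t^p=O(t^{-1/2})\int\varphi_t^p$. The moment formula then follows from (20) and Theorem 1(a). If $\max u_\pm<0$, then $\Phi_p(\varphi_t\,dx)$ increases to $\mathbb E\Phi_p(\mu)$, which is finite by (c).

When $a_\pm=0$ and $\sigma_\pm=\sigma$, these formulas verify the hypothesis of Corollary 2 with $\alpha_t=3\sigma^4p^2/8$ and $v=3\sigma^4p/4$. This gives the tail formula. ∎

### Proof of Corollary 4

By monotone convergence, assume that $\mu\ne0$ is finite with compact support. Put $\mu'=Z^\mu(s,x)\,dx$. Then $\sup_k\mathbb E\mu'([k,k+1))^p<\infty$, so Theorem 1 applies to $\mu'$.

The variable $Z^\mu(s+t,0)$ has the law of the time-$t$ solution started from $\mu'$ with independent noise. Applying Theorem 1(a) to both descriptions gives
$$\mathbb E\Phi_p\big(e^{-y^2/2t}\mu'(dy)\big)\sim e^{(p^3-p)s/24}\,\Phi_p\big(e^{-y^2/2(t+s)}\mu(dy)\big).$$
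Let $t\to\infty$ and use monotone convergence on both sides. ∎
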